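\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\p}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}
\title[A short proof of the Alzati--Sierra bound]{A short proof of the Alzati--Sierra bound for schemes defined by quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alzati and Sierra proved that a scheme of degree $d$ and codimension
$c$ cut out by quadrics satisfies $\binom{d}{2}\leq\binom{2c-1}{c-1}$,
provided the map given by the quadrics is two-to-one on few lines. We
derive the sharper inequality
$\binom{d-1}{2}+2^{c-1}\leq\binom{2c-1}{c-1}$ from one application of
B\'ezout's theorem on $\p^{c-1}\times\p^c$. It gives their bound
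together with the list of extremal pairs $(d,c)$, now without any
smoothness assumption. One implication of their main theorem, a
sufficient condition for equality, is false as stated. We give
counterexamples and determine the missing hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Mumford \cite{m}, every projective variety is an
intersection of quadrics in a suitable embedding. Having quadratic
equations therefore constrains only the embedding. For instance, the
degree $d$ and the codimension $c$ must satisfy $d\leq 2^c$. Alzati and
Sierra \cite{as} improved this estimate by a factor of about
$\sqrt[4]{\pi c}$, under a hypothesis which holds whenever the syzygies
of the quadrics are generated by linear ones.

Their proof estimates the number of double points of the image of an
auxiliary variety. It uses the double point formula, the Segre classes
of a ladder of hyperplane sections and the dimension of a secant
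variety. The extremal cases require, in addition, a computation in
Schubert calculus and Castelnuovo's genus bound. We know of no other
proof. The purpose of this note is to replace these steps by counting
the solutions of one system of bilinear equations.

We keep the terminology of \cite{as}. Let
$\Lambda\subset H^0(\p^r,\mathcal{O}_{\p^r}(2))$ be a subspace of
dimension $\alpha+1$ whose base scheme $X$ has dimension $n\geq 0$, and
let $\Phi:\p^r\setminus X\to\p^{\alpha}$ be the associated morphism.
Write $W\subset G(1,r)$ for the closure of the family of lines that
$\Phi$ maps two-to-one onto their image. The scheme $X$ is
\emph{reduced in codimension zero} if its general zero-dimensional
linear section is reduced. It is \emph{smooth and integral in
codimension one} if $n\geq 1$ and its general curve section is smooth
and integral; the genus of this curve is then called $g$.

\begin{theorem}\label{thm:main}
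Let $X\subset\p^r$ be the base scheme of $\Lambda$, of degree $d$,
dimension $n$ and codimension $c\geq 2$. Suppose that $X$ is reduced in
codimension zero and that $\dim(W)\leq 2n+1$. Then:
\begin{itemize}
\item[(i)] $\alpha\geq 2c-2$ and $\binom{d}{2}\leq\binom{2c-1}{c-1}$.
\item[(ii)] If $\binom{d}{2}=\binom{2c-1}{c-1}$, then $\alpha=2c-2$ and
$(d,c)$ is $(3,2)$ or $(5,3)$. If in addition $X$ is smooth and
integral in codimension one, then $g=0$ in the first case and $g=1$ in
the second.
\item[(iii)] If $\dim(W)\leq 2n$, then $\binom{d}{2}=\binom{2c-1}{c-1}$
if and only if $\alpha=2c-2$ and
\begin{itemize}
\item[$(*)$] no non-zero quadric of $\Lambda$ is singular at two points
of a general zero-dimensional linear section of $X$.
\end{itemize}
\end{itemize}
\end{theorem}

This contains every assertion of \cite[Theorem 1]{as} except one: there,
(iii) is stated without $(*)$. \emph{In that form the ``if'' part is
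false.} Examples \ref{ex:4} and \ref{ex:8} give reduced finite schemes
with $W=\emptyset$, $\alpha=2c-2$ and $\binom{d}{2}<\binom{2c-1}{c-1}$.
In the second one $\Lambda$ even generates the homogeneous ideal of $X$.
Part (ii), on the other hand, is stronger than its counterpart in
\cite{as}, which assumes $\dim(W)\leq 2n$ and determines $(d,c)$ only
when $X$ is smooth and integral in codimension one.

The applications to syzygies in \cite{as} are not affected by the
correction. They rest on Vermeire's condition $K_2$ \cite{v}, which asks
that the Koszul relations of a basis of $\Lambda$ lie in the module
generated by the linear syzygies. Under this condition we recover
\cite[Corollary 1]{as} in full:

\begin{corollary}\label{cor:main}
Suppose that $X$ is reduced in codimension zero, that $c\geq 2$ and that
$\Lambda$ satisfies $K_2$. Then $W=\emptyset$, so parts {\rm (i)} and
{\rm (ii)} of Theorem \ref{thm:main} apply. Moreover,
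$\binom{d}{2}=\binom{2c-1}{c-1}$ if and only if $\alpha=2c-2$. In
particular, $\alpha\geq 2c-1$ when $c\geq 4$.
\end{corollary}

Here is the idea of the proof. A general $A\simeq\p^c$ meets $X$ in $d$
points $p_1,\dots,p_d$. We count the pairs $(x,y)\in H\times A$ that are
conjugate with respect to all the quadrics, where $H\subset A$ is a
hyperplane \emph{passing through $p_1$}. Each line joining two of the
points $p_2,\dots,p_d$ carries one such pair, the pair $(p_1,p_1)$
counts at least $2^{c-1}$ times, and the B\'ezout number is
$\binom{2c-1}{c-1}$.

Passing to $X\cap A$ and counting its secant lines is taken from
\cite{as}. Conjugate pairs are a classical tool in the study of Reye
congruences; see \cite{co} and \cite[Section 2]{ht}. The dimension count
giving $\alpha\geq 2c-2$ is the one in Hopf's lemma on bilinear maps.
Related lower bounds on the number of quadrics are due to Eisenbud,
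Huneke and Ulrich \cite[Section 6]{ehu} for systems without base points,
and to Han and Kwak \cite{hk} under property $N_{2,p}$. What seems to be
new is the use of the multiplicity at $(p_1,p_1)$, which makes one count
yield both the bound and its extremal cases.

Section \ref{section:notation} collects the notation, and Section
\ref{section:preliminary} describes the conjugate pairs. In Section
\ref{section:main}, parts (i) and (ii) of Theorem \ref{thm:main} are
proved in Theorems \ref{thm:count} and \ref{thm:extremal}, and part
(iii) in Theorem \ref{thm:converse}. The proof of Corollary
\ref{cor:main} and the counterexamples come last.

\section{Notation}\label{section:notation}

The ground field is $\CC$, and $X$ is always reduced in codimension zero
and of codimension $c\geq 2$. A point and a vector representing it are
denoted by the same letter. Besides the symbols of the introduction, we
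use:

\smallskip

$q(x,y)$: the symmetric bilinear form with $q(x,x)=q(x)$, for
$q\in\Lambda$; thus $q$ is singular at $x$ exactly when $q(x,\cdot)=0$

$A$: a general linear subspace of $\p^r$ of dimension $c$

$\Gamma=\{p_1,\dots,p_d\}$: the reduced scheme $X\cap A$

$T_i$: the projective tangent space to $X$ at $p_i$, which is cut out by
the linear forms $q(p_i,\cdot)$ with $q\in\Lambda$

$W_A$: the set of lines of $W$ contained in $A$

$Z$: the subscheme of $A\times A$ given by $q(x,y)=0$ for all
$q\in\Lambda$; its points are the \emph{conjugate pairs}

$Z_H$: the scheme $Z\cap(H\times A)$, for a hyperplane $H\subset A$

$b_c$: the number $\binom{2c-1}{c-1}$.

\section{Preliminary results}\label{section:preliminary}

We use B\'ezout's theorem in the following form \cite[Section 8.4 and
Corollary 12.4]{f}. \emph{If $2c-1$ bilinear forms define a finite
subscheme of $\p^{c-1}\times\p^c$, then its length is $b_c$, and its
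length at any point is at least the product of the orders of vanishing
of the forms at that point.} Here $b_c$ arises as the coefficient of
$h_1^{c-1}h_2^c$ in $(h_1+h_2)^{2c-1}$.

No three points of $\Gamma$ are collinear, because $\Gamma$ is a finite
intersection of quadrics. Also, the $c$-planes containing a given line
have codimension $2n$ among all $c$-planes of $\p^r$. As $A$ is general,
it follows that
\begin{equation}\label{eq:WA}
\dim(W_A)\leq\dim(W)-2n,
\end{equation}
a set of negative dimension being empty.

\begin{lemma}\label{lem:pairs}
The conjugate pairs are exactly the following:
\begin{itemize}
\item[(a)] the pairs $(p_i,p_i)$;
\item[(b)] the pairs $(p_i+\lambda p_j,\,p_i-\lambda p_j)$, with $i<j$
and $\lambda\neq 0$;
\item[(c)] the pairs formed by the two ramification points of a double
covering $\Phi_{|L}$, where $L\subset A$ is a line disjoint from $X$.
\end{itemize}
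\end{lemma}

\begin{proof}
The pair $(x,x)$ is conjugate if and only if $x\in\Gamma$. Now let
$x\neq y$ span the line $L\subset A$. Since
\[
q(sx+ty)=s^2q(x)+2st\,q(x,y)+t^2q(y),
\]
the pair $(x,y)$ is conjugate if and only if
$\Lambda_{|L}\subset\langle s^2,t^2\rangle$. Equality here is precisely
case (c). If the inclusion is strict, then $\Lambda_{|L}$ is spanned by
one form $as^2+bt^2$. This form defines the scheme $\Gamma\cap L$, which
is finite and reduced, so $ab\neq 0$. After rescaling $y$, its zeros are
$x+y$ and $x-y$. These are two points of $\Gamma$, so we are in case
(b). Conversely,
$q(p_i+\lambda p_j,p_i-\lambda p_j)=q(p_i)-\lambda^2q(p_j)=0$ for all
$q\in\Lambda$.
\end{proof}

The next standard lemma serves only to pass from $A$ back to $\p^r$ when
we discuss equality.

\begin{lemma}\label{lem:lift}
The scheme $X$ is smooth of dimension $n$ at each $p_i$, and $T_i$ and
$A$ span $\p^r$. If $\Gamma$ spans $A$, then no non-zero $q\in\Lambda$
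vanishes on $A$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is reduced, $T_i\cap A=\{p_i\}$, so $\dim(T_i)\leq n$.
Since $A$ is general, $p_i$ lies on an $n$-dimensional component of $X$.
This gives the first assertion. Suppose that $\Gamma$ spans $A$ and that
$q_{|A}=0$. Each form $q(p_i,\cdot)$ vanishes on $A$ and on $T_i$, hence
is zero. So $q$ is singular along $A$. Being singular at $p_1$ and
vanishing on $X$, the quadric $q$ vanishes on the tangent cone of $X$ at
$p_1$, which is $T_1$. Therefore it vanishes on the span of $A$ and
$T_1$, that is, $q=0$.
\end{proof}

\section{Main results}\label{section:main}

\begin{theorem}\label{thm:count}
If $\dim(W)\leq 2n+1$, then $\alpha\geq 2c-2$ and
\begin{equation}\label{eq:main}
\binom{d-1}{2}+2^{c-1}\leq\binom{2c-1}{c-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $H\subset A$ be a general hyperplane through $p_1$. It contains no
other point of $\Gamma$. Hence the points of $Z_H$ of types (a) and (b)
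in Lemma \ref{lem:pairs} are $(p_1,p_1)$ and one pair for each
$1<i<j\leq d$. The pairs $(x,y)$ of type (c) form a family of dimension
at most one, by \eqref{eq:WA}. They all have $x\neq p_1$, so no
component of this family lies in $H\times A$. Thus $Z_H$ is finite and
non-empty. It is defined by $\alpha+1$ equations in a variety of
dimension $2c-1$, whence $\alpha+1\geq 2c-1$.

Choose general $q_1,\dots,q_{2c-1}\in\Lambda$. Since $Z_H$ is finite,
each form $q_k(x,y)$ cuts down every positive-dimensional component of
the zero set of the previous ones in $H\times A$. So these forms define
a finite scheme $Z'\supset Z_H$, whose length is $b_c$ by B\'ezout's
theorem.

The linear forms $q_k(p_1,\cdot)_{|A}$ vanish at $p_1$, so they span a
space of dimension at most $c$. After a change of basis in
$\langle q_1,\dots,q_{2c-1}\rangle$, we may assume that $c-1$ of them
are zero. For the corresponding $q_k$ we have
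\[
q_k(p_1+u,\,p_1+v)=q_k(u,v)\qquad\text{for all } u\in H,\ v\in A.
\]
Thus $c-1$ of the equations of $Z'$ vanish to order at least two at
$(p_1,p_1)$, and $Z'$ has length at least $2^{c-1}$ there. It also
contains the $\binom{d-1}{2}$ pairs of type (b) found above, and
\eqref{eq:main} follows.
\end{proof}

\begin{theorem}\label{thm:extremal}
If $\dim(W)\leq 2n+1$, then $\binom{d}{2}\leq b_c$. If equality holds,
then $(d,c)$ is $(3,2)$ or $(5,3)$, and $\alpha=2c-2$; if moreover $X$
is smooth and integral in codimension one, then $g=d-c-1$.
\end{theorem}

\begin{proof}
Suppose that $\binom{d}{2}\geq b_c$. As
$\binom{d}{2}=\binom{d-1}{2}+d-1$, inequality \eqref{eq:main} gives
$d-1\geq 2^{c-1}$. Substituting this back in \eqref{eq:main}, we get
\[
2^{2c-3}+2^{c-2}\leq b_c.
\]
This fails for $c=4$, where it reads $36\leq 35$. It fails for $c\geq 5$
because $b_5=126<2^7$ and $b_{c+1}/b_c=(4c+2)/(c+1)<4$. For $c=2$ and
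$c=3$, the inequalities $d-1\geq 2^{c-1}$ and \eqref{eq:main} force
$d=3$ and $d=5$, respectively, and then $\binom{d}{2}=b_c$. This proves
the bound and determines the extremal pairs.

Let $(d,c)$ be one of these two pairs. A finite intersection of quadrics
in $\p^{c-1}$ has at most $2^{c-1}<d$ points, so $\Gamma$ spans $A$.
Since $d\leq 5$ and no three points of $\Gamma$ are collinear, for each
$i$ some union of two hyperplanes contains $\Gamma\setminus\{p_i\}$ and
misses $p_i$. So $\Gamma$ imposes independent conditions on quadrics,
and Lemma \ref{lem:lift} yields
\[
\alpha+1=\dim(\Lambda_{|A})\leq\binom{c+2}{2}-d=2c-1.
\]
Hence $\alpha=2c-2$ by Theorem \ref{thm:count}.

Finally, assume that the section $C$ of $X$ by a general
$\p^{c+1}\supset A$ is a smooth integral curve. It spans $\p^{c+1}$, as
it contains $\Gamma$ and does not lie in $A$. Thus
$h^0(\mathcal{O}_C(1))\geq c+2>d/2+1$. By Clifford's theorem
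$\mathcal{O}_C(1)$ is non-special, so $g\leq d-c-1$ by Riemann--Roch. It
remains to exclude a rational quintic in $\p^4$, and for this we recall
why such a curve has a trisecant line. The linear forms on $\p^4$
restrict to a hyperplane $U$ in the space of binary quintics. Solving
three linear equations in four unknowns, we find a binary cubic
$f\neq 0$ with $s^2f,\ stf,\ t^2f\in U$. These three linear forms define
a line containing a subscheme of $C$ of length three. The line lies on
every quadric of $\Lambda$, hence in $C$, which is absurd.
\end{proof}

\begin{remark}
The pair $(d,c)=(221,9)$ also solves $\binom{d}{2}=b_c$, and
\cite[Question 1]{as} asks whether it is realized by a finite set with
$\dim(W)\leq 0$, or with one of the stronger properties $N_2$,
$N_{2,2}$, $K_2$. By Theorem \ref{thm:extremal} it is not.
\end{remark}

Parts (i) and (ii) of Theorem \ref{thm:main} are now proved. For part
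(iii) we repeat the count with a hyperplane that misses $\Gamma$.

\begin{theorem}\label{thm:converse}
If $\dim(W)\leq 2n$, then $\binom{d}{2}=b_c$ if and only if
$\alpha=2c-2$ and no non-zero $q\in\Lambda$ is singular at two points of
$\Gamma$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:extremal} we may assume that $\alpha=2c-2$. Let
$H\subset A$ be a hyperplane disjoint from $\Gamma$. By \eqref{eq:WA}
there are no pairs of type (c). So $Z_H$ has exactly $\binom{d}{2}$
points, one of the form $(x,y)=(p_i+\lambda p_j,\,p_i-\lambda p_j)$ for
each $i<j$. It is defined by $2c-1$ bilinear forms, so its length is
$b_c$. Therefore $\binom{d}{2}=b_c$ if and only if $Z_H$ is reduced.

By the Jacobian criterion, $Z_H$ is non-reduced at $(x,y)$ if and only
if the bilinear form of some non-zero $q\in\Lambda$ has zero
differential there, that is,
\[
q(x,\cdot)_{|A}=0\qquad\text{and}\qquad q(y,\cdot)_{|H}=0.
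\]
The first condition gives $q(y,y)=-q(x,x)=0$. As $y\notin H$, we may
then replace $H$ by $A$ in the second. So the two conditions say that
$q(p_i,\cdot)$ and $q(p_j,\cdot)$ vanish on $A$. These forms always
vanish on $T_i$ and $T_j$, respectively. By Lemma \ref{lem:lift}, the
conditions hold if and only if $q$ is singular at $p_i$ and $p_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We first recall why the fibres of $\Phi$ are linear, a result of
\cite{v}. Let $f_0,\dots,f_\alpha$ be a basis of $\Lambda$. For
$0\neq\varphi\in\Lambda^*$, let $P_\varphi\subset\p^r$ be the linear
space cut out by the forms $\sum\varphi(f_k)\ell_k$, where
$\sum\ell_kf_k=0$ runs over the linear syzygies. If $\Phi(x)=[\varphi]$,
evaluating the syzygies at $x$ shows that $x\in P_\varphi$. Conversely,
by $K_2$ all the quadrics $\varphi(f_k)f_l-\varphi(f_l)f_k$ vanish on
$P_\varphi$. Hence $\Phi^{-1}([\varphi])=P_\varphi\setminus X$. In
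particular, a line on which $\Phi$ is not injective is contracted, and
$W=\emptyset$.

Let $E_i\subset\Lambda^*$ be the space of functionals
$q\mapsto q(p_i,v)$, with $v\in\CC^{r+1}$. Its dimension is the
codimension of $T_i$, namely $c$. Differentiating the syzygies at $p_i$
shows that $p_i\in P_\varphi$ for $0\neq\varphi\in E_i$. So if $i\neq j$
and $0\neq\varphi\in E_i\cap E_j$, then
$p_i+p_j\in P_\varphi\setminus X$ and $[\varphi]=\Phi(p_i+p_j)$. Thus
$\dim(E_i\cap E_j)\leq 1$. When $\alpha=2c-2$ this gives
$E_i+E_j=\Lambda^*$ for all $i\neq j$, which is condition $(*)$. Now
apply Theorem \ref{thm:main}.
\end{proof}

We finish by showing that $(*)$ cannot be omitted from Theorem
\ref{thm:main}. In both examples $n=0$. To a conjugate pair of distinct
points $x,y$ spanning a line $L$ we attach the symmetric matrix
$M=xy^{T}+yx^{T}$, which has rank two and whose columns span $L$. By
Lemma \ref{lem:pairs}, $W=\emptyset$ as soon as every such line $L$
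meets $X$.

\begin{example}\label{ex:4}
On $\p^3$, take
\[
\Lambda=\langle z_0z_2,\ z_0z_3,\ z_1z_3,\ z_0z_1-z_1z_2,\ z_1z_2-z_2z_3\rangle .
\]
On each chart $z_i=1$ these quadrics generate the ideal of the other
three coordinates. So $X$ is the reduced union of the four coordinate
points. For a conjugate pair we have $M_{02}=M_{03}=M_{13}=0$ and
$M_{01}=M_{12}=M_{23}=:m$. The minor of this tridiagonal matrix on rows
$0,1,2$ and columns $1,2,3$ equals $m^3$, so $m=0$. Then $M$ is diagonal
and $L$ joins two coordinate points. Hence $W=\emptyset$ and
$\alpha=4=2c-2$, but $\binom{d}{2}=6<10=b_3$. Note that $z_0z_3$ is
singular at two points of $X$.
\end{example}

\begin{example}\label{ex:8}
Here $\Lambda$ will consist of all the quadrics through $X$. The
construction is a Gale transform (see \cite{ep}). Choose
$u_1,\dots,u_8\in\CC^3$, any three of them independent, and a quadratic
form $Q$ with $Q(u_1)=\dots=Q(u_7)=0\neq Q(u_8)$. Let $R\subset\CC^8$ be
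the row space of the matrix with columns $u_i$. Let $X\subset\p^4$
consist of the classes $p_1,\dots,p_8$ of the standard basis vectors in
$\CC^8/R$. A non-zero vector of $R$ has at most two zero entries, so any
five of the $p_i$ are independent. By \cite[Theorem 1]{gl}, $2r$ points
of $\p^r$ in linearly general position impose independent conditions on
quadrics, and their ideal is generated by quadrics. So $X$ is defined by
$\Lambda=H^0(\mathcal{I}_X(2))$, and $\alpha=6=2c-2$.

The matrix of a conjugate pair is orthogonal to $\Lambda$, so
$M=\sum a_ip_ip_i^{T}$ for some $a_i\in\CC$. Let $K=\ker(M)$ be the
three-dimensional space of linear forms vanishing on $L$. For
$\ell\in K$ we have $\sum a_i\ell(p_i)p_i=0$, which gives a linear map
\[
\theta:K\to R,\qquad \theta(\ell)=(a_i\ell(p_i))_{i}.
\]
Suppose that $\theta$ is bijective. No coordinate vanishes identically
on $R$, so all the $a_i$ are non-zero. For $\rho=\theta(\ell)$ and
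$\rho'$ in $R$ we get
$\sum a_i^{-1}\rho_i\rho_i'=\ell(\sum\rho_i'p_i)=0$. This means that
$\sum a_i^{-1}F(u_i)=0$ for every quadratic form $F$ on $\CC^3$, which
is false for $F=Q$. So $\theta$ has a kernel, and the $p_i$ with
$a_i\neq 0$ lie in a hyperplane. They are therefore independent, and as
$M$ has rank two there are exactly two of them. They span $L$. Hence
$W=\emptyset$, but $\binom{d}{2}=28<35=b_4$.
\end{example}

\begin{remark}
The step of \cite{as} that fails in these examples is the last one in
the proof of Theorem 3 of that paper. When $\alpha=2c-2$, the number of
double points is identified there with the output of the double point
formula. That formula counts with multiplicities, and these can exceed
one even if $W=\emptyset$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{as} A. Alzati and J. C. Sierra, \emph{A bound on the degree of
schemes defined by quadratic equations}, Forum Math. \textbf{24} (2012),
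733--750. Statements and numbering are quoted from arXiv:1006.5857.

\bibitem{co} F. R. Cossec, \emph{Reye congruences}, Trans. Amer. Math.
Soc. \textbf{280} (1983), 737--751.

\bibitem{ehu} D. Eisenbud, C. Huneke and B. Ulrich, \emph{The regularity
of Tor and graded Betti numbers}, Amer. J. Math. \textbf{128} (2006),
573--605; arXiv:math/0405373.

\bibitem{ep} D. Eisenbud and S. Popescu, \emph{The projective geometry
of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem{f} W. Fulton, \emph{Intersection theory}, second edition,
Springer, Berlin, 1998.

\bibitem{gl} M. Green and R. Lazarsfeld, \emph{Some results on the
syzygies of finite sets and algebraic curves}, Compositio Math.
\textbf{67} (1988), 301--314.

\bibitem{hk} K. Han and S. Kwak, \emph{Analysis on some infinite
modules, inner projection, and applications}, Trans. Amer. Math. Soc.
\textbf{364} (2012), 5791--5812; arXiv:0807.4976.

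\bibitem{ht} S. Hosono and H. Takagi, \emph{Mirror symmetry and
projective geometry of Reye congruences I}, J. Algebraic Geom.
\textbf{23} (2014), 279--312; arXiv:1101.2746.

\bibitem{m} D. Mumford, \emph{Varieties defined by quadratic equations},
in: Questions on algebraic varieties (C.I.M.E., Varenna, 1969),
Cremonese, Rome, 1970, 29--100.

\bibitem{v} P. Vermeire, \emph{Some results on secant varieties leading
to a geometric flip construction}, Compositio Math. \textbf{125} (2001),
263--282.

\end{thebibliography}

\end{document}
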